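\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{CH}{Condition (H)}
\newtheorem*{CG}{Condition (G)}
\newtheorem*{CU}{Condition (U)}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\sE}{\mathscr E}
\newcommand{\cB}{\mathcal B}
\newcommand{\Lt}{{}^t\!L}
\newcommand{\Gt}{{}^tG}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert#1\rVert}
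\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Two-sided estimates for Green's matrix]{Two-sided estimates for Green's matrix and the boundary Harnack principle for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study second order elliptic systems whose measurable complex coefficients are uniformly close to those of a real scalar equation, in domains that support Hardy's inequality. If the domain is Gromov hyperbolic, we prove that the Green's matrix is invertible at every pair of points, bound its singular values from both sides, and obtain a matrix form of Ancona's inequality. In uniform domains, and so in Lipschitz and NTA domains, we prove a scale invariant boundary Harnack principle with H\"older continuous quotients. It comes with a Martin kernel and a sharp factorization of the Green's matrix. Conversely, if the Green's function of $-\Delta+V$ has no zeros for all small complex potentials of Hardy type, then the domain is Gromov hyperbolic. Thus invertibility of Green's matrices characterizes hyperbolicity.
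\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Green's matrix $G(x,y)$ of the system
\begin{equation}\label{L}
Lu=-D_\alpha\bigl(A^{\alpha\beta}D_\beta u\bigr)+Vu,\qquad u=(u^1,\dots,u^m)^T,
\end{equation}
with the Dirichlet condition in a domain $\Omega\subsetneq\bR^n$, $n\ge3$. The coefficients $A^{\alpha\beta}$ and $V$ are measurable complex $m\times m$ matrices, and the case $V=0$ is of primary interest. We compare $L$ with a scalar operator $L_0=-D_\alpha(a^{\alpha\beta}D_\beta)$ whose coefficients are real and measurable, possibly nonsymmetric, and satisfy
\begin{equation}\label{ell}
a^{\alpha\beta}\xi_\beta\xi_\alpha\ge\nu|\xi|^2\quad(\xi\in\bR^n),\qquad |(a^{\alpha\beta})|\le\nu^{-1}.
\end{equation}
With $d(x)=d_x=\dist(x,\partial\Omega)$, the distance between the two operators is
\begin{equation}\label{E}
\sE=\operatorname*{ess\,sup}_\Omega\Bigl(\bigl|\bigl(A^{\alpha\beta}_{ij}-a^{\alpha\beta}\delta_{ij}\bigr)\bigr|+d^2|V|\Bigr).
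\end{equation}

The Green's function $G_0$ of $L_0$ is positive and is comparable to $|x-y|^{2-n}$ near the diagonal \cite{LSW,GW}. Its boundary behavior is governed by the boundary Harnack principle. That principle is due to Ancona, Dahlberg and Wu \cite{An78,Da,Wu} in Lipschitz domains, and it was extended to measurable coefficients in \cite{CFMS} and to NTA and uniform domains in \cite{JK,Ai01}. For the Laplacian it leads to the sharp estimate
\begin{equation}\label{bogdan}
G_0(x,y)\simeq|x-y|^{2-n}\,\frac{g(x)g(y)}{g(z)^2}
\end{equation}
of Bogdan and Hansen \cite{Bo,Ha}. Here $g$ is a truncated Green's function with a fixed pole, and $z$ is an interior point adapted to $x$ and $y$. Ancona \cite{An87,An90} showed that results of this type follow from Gromov hyperbolicity. All of these works depend on positivity.

For systems, and for a single equation with complex coefficients, the corresponding theory has consisted of upper bounds; see Dolzmann and M\"uller \cite{DM}, Hofmann and Kim \cite{HK}, and Davey, Hill and Mayboroda \cite{DHM}. In particular, Kang and Kim \cite{KK} proved that
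\[
|G(x,y)|\le C\min(d_x,|x-y|)^{\mu}\min(d_y,|x-y|)^{\mu}\,|x-y|^{2-n-2\mu}
\]
for some $\mu>0$, when $V=0$, $\sE$ is small, and $\Omega$ satisfies an exterior measure condition. Such a bound does not give the actual rate of decay, and it does not say whether $G$ can vanish. We know of no earlier global lower bound or boundary Harnack principle for these operators.

We prove both, and we determine the domains in which the lower bound holds. Let $\Omega$ support Hardy's inequality and let $\sE$ be small.
\begin{enumerate}[(1)]
\item If $\Omega$ is Gromov hyperbolic, then $G(x,y)$ is invertible for all $x\ne y$. It obeys two-sided bounds and is multiplicative along quasihyperbolic geodesics (Theorems \ref{thm1} and \ref{thm2}).
\item If $\Omega$ is uniform and a solution $u$ vanishes on a part of $\partial\Omega$, then $G(\cdot,y)^{-1}u$ is H\"older continuous up to that part (Theorem \ref{thm3}). Moreover, \eqref{bogdan} has an exact matrix counterpart (Corollary \ref{cor1}).
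\item If $G(x,y)$ is invertible for all operators with small $\sE$, then $\Omega$ is Gromov hyperbolic (Theorem \ref{thm4}).
\end{enumerate}
The coefficients are only measurable, and no constant depends on $m$.

Smallness of $\sE$ does not make $G$ a small perturbation of $G_0I$, because the errors accumulate over arbitrarily many scales. Indeed, $G$ can vanish in a slab however small $\sE$ is (Example \ref{slab}). Our proof follows $G(\cdot,y)$ along a geodesic. We establish a gap estimate for $L_0$ in energy norms, where it is stable under perturbation, and deduce that $G/G_0$ is an ordered product of matrices close to $I$. For the converse, we show that absence of zeros forces an exponential loss of memory for conditioned Brownian motion, and that this makes geodesic triangles thin.

Several ideas come from earlier work. Lemma \ref{gap} is an energy form of Ancona's theorem. Its proof uses superexponential decay outside balls, as in Gou\"ezel and Lalley \cite{GL,Go14}, together with Agmon's weights \cite{Ag}. Invariant cones for perturbations of positive operators appear in Ruelle \cite{Rue} and Rugh \cite{Rug}. The closest perturbative result known to us is Gou\"ezel's work \cite{Go17} on the analytic dependence of random walks on hyperbolic groups on their step distribution. The converse is in the spirit of the link between absence of zeros and mixing found by Dobrushin and Shlosman \cite{DS}. For characterizations of domains by positive harmonic functions, see Aikawa \cite{Ai04}.

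Section \ref{sec2} fixes the notation, Section \ref{sec3} states the theorems, and Section \ref{sec4} gives applications. The theorems are proved in Section \ref{sec5}. The Appendix contains the interior estimates and the construction of $G$.

We add two remarks on the scope of the results. Some restriction on $\sE$ is unavoidable, since general systems have unbounded solutions even in the interior. Also, the proof of the converse uses the potential $V$. Within the class $V=0$ we show only that hyperbolicity cannot be dropped.

\section{Notations and Definitions}\label{sec2}

Matrices carry the operator norm, and $\xi\cdot\eta=\sum_i\xi^i\eta^i$ involves no conjugation. We write $\Omega_r(x)=\Omega\cap B_r(x)$. The operator $L$ has the bilinear form
\[
\cB(u,\phi)=\int_\Omega A^{\alpha\beta}D_\beta u\cdot D_\alpha\phi+Vu\cdot\phi,
\]
and $\cB_0$ denotes the form of $L_0$, acting on each component. The transpose $\Lt$ has the form $(u,\phi)\mapsto\cB(\phi,u)$. Its distance from ${}^t\!L_0$ is again $\sE$. Solutions are always weak solutions. The following condition is assumed throughout.

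\begin{CH}
There is $H$ such that $\int_\Omega d^{-2}|u|^2\le H\int_\Omega|Du|^2$ for all $u\in C_c^\infty(\Omega)$.
\end{CH}

This holds if $|B_r(x)\setminus\Omega|\ge\theta r^n$ for some $\theta>0$ and all $x\in\partial\Omega$, $r>0$; see \cite{An86,Le}. For bounded $\Omega$ it suffices to have this for small $r$, which is the exterior condition of \cite{KK}.

\begin{definition}
For an open set $O\subset\Omega$, put
\[
\norm u_O^2=\int_O|Du|^2+d^{-2}|u|^2 .
\]
Let $Y(O)$ be the closure of $C_c^\infty(O)$ in this norm, and let $Y=Y(\Omega)$. A function $u$ on $\Omega_r(x)$ \emph{vanishes on} $\partial\Omega\cap B_r(x)$ if $\eta u\in Y$ for all $\eta\in C_c^\infty(B_r(x))$.
\end{definition}

We have $|(\cB-\cB_0)(u,\phi)|\le\sE\norm u_\Omega\norm\phi_\Omega$. So, by (H), $\operatorname{Re}\cB(u,\bar u)\ge C^{-1}\norm u_\Omega^2$ on $Y$ when $\sE$ is small. We always assume $\sE\le\epsilon_1$, where $\epsilon_1=\epsilon_1(n,\nu,H)$ is given by Lemma \ref{interior} and also ensures this coercivity.

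\begin{definition}
The \emph{Green's matrix} of $L$ is the kernel $G(x,y)$, continuous in each variable off the diagonal, such that $\int G(\cdot,z)f(z)\,dz$ is the solution in $Y$ of $Lu=f$ for every bounded $f$ with compact support in $\Omega$.
\end{definition}

It is constructed in Lemma \ref{green}. When $G(\cdot,y)$ is used on a set away from $y$, we regard its columns as elements of $Y$ by cutting them off near $y$.

\begin{definition}
The \emph{quasihyperbolic distance} is $k(x,y)=\inf\int_\sigma d^{-1}\,ds$, where $\sigma$ runs over the curves joining $x$ and $y$ in $\Omega$. We write $Q_R(x)=\{p:k(p,x)<R\}$, and $[x,y]$ denotes a geodesic of $k$.
\end{definition}

The space $(\Omega,k)$ is proper and geodesic, and
\begin{equation}\label{qh}
|\log(d_x/d_y)|\le k(x,y),\qquad\log(1+|x-y|/d_x)\le k(x,y),\qquad\overline{B_{d_x/2}(x)}\subset Q_1(x);
\end{equation}
see \cite{GO,BHK}. If $f$ is locally $1$-Lipschitz for $k$, then $|Df|\le1/d$.

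\begin{notation}
We put $\hat u=d^{n/2-1}u$. The normalized Green's matrix is
\[
\Gamma(x,y)=(d_xd_y)^{n/2-1}G(x,y)\ \text{ if }k(x,y)\ge1,\qquad\Gamma(x,y)=I\ \text{ otherwise}.
\]
\end{notation}

We record three standard estimates. Let $u\in Y$ solve $Lu=0$ in $O$. Let $\psi$ be real, locally Lipschitz and zero outside $O$, with $\psi$ and $d\,D\psi$ bounded. Testing with $\psi^2\bar u\in Y(O)$ and using coercivity gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\norm{\psi u}_\Omega\le C\norm{u\,D\psi}_{L^2(\Omega)}.
\end{equation}
Next, by Lemma \ref{interior}, a solution in $Q_1(p)$ satisfies
\begin{equation}\label{sup}
|\hat u(p)|\le C\norm u_{Q_1(p)}.
\end{equation}
Both \eqref{cacc} and \eqref{sup} also hold for $v^+$ when $v$ is a real solution of $L_0v=0$; see \cite[Ch.~8]{GT}. Finally, let $L_0v=0$ in $Q_{R+1}(z)$, where $R\ge1$. Caccioppoli's inequality, \eqref{qh} and Moser's Harnack inequality give
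\begin{equation}\label{harn}
\norm v_{Q_R(z)}\le e^{CR}\sup_{Q_{R+1}(z)}|\hat v|,\qquad\text{and}\qquad\sup_{Q_R(z)}\hat v\le e^{CR}\inf_{Q_R(z)}\hat v\quad\text{if }v\ge0 .
\end{equation}

\section{Main results}\label{sec3}

Our first geometric condition is Gromov hyperbolicity of $(\Omega,k)$.

\begin{CG}
There is $\delta\ge1$ such that every point on a side of a geodesic triangle in $(\Omega,k)$ lies within distance $\delta$ of the union of the other two sides.
\end{CG}

\begin{theorem}\label{thm1}
Assume \textup{(H)} and \textup{(G)}. There are $\epsilon_0>0$ and $C$, depending only on $n,\nu,H,\delta$, with the following property. If $\sE\le\epsilon_0$, then $G(x,y)$ is invertible for all $x\ne y$, and for all $\xi\in\bC^m$,
\begin{equation}\label{twosided}
e^{-C\sE(1+k(x,y))}\,G_0(x,y)|\xi|\le|G(x,y)\xi|\le e^{C\sE(1+k(x,y))}\,G_0(x,y)|\xi| .
\end{equation}
\end{theorem}

The next theorem gives the matrix forms of the inequalities of Harnack and Ancona. Its constants do not deteriorate as $k(x,y)$ grows.

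\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, for every $R>0$ there is $C_R=C_R(n,\nu,H,\delta)$ such that the following hold.
\begin{enumerate}[\upshape(a)]
\item If $k(x,x')\le R$ and $k(y,y')\le R$, then
\begin{equation}\label{mharn}
|\Gamma(x',y)\Gamma(x,y)^{-1}|+|\Gamma(x,y)^{-1}\Gamma(x,y')|\le C_R .
\end{equation}
\item If $z$ lies within distance $R$ of a geodesic $[x,y]$, then
\begin{equation}\label{anc}
\Gamma(x,y)=\Gamma(x,z)\,M\,\Gamma(z,y),\qquad\text{where }\ |M|+|M^{-1}|\le C_R .
\end{equation}
\end{enumerate}
\end{theorem}

The boundary Harnack principle takes its familiar Euclidean form in uniform domains. Lipschitz and NTA domains are uniform and satisfy (H).

\begin{CU}
There is $N\ge1$ such that any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $N|x-y|$, each point $p$ of which cuts off a subarc, ending at $x$ or at $y$, of length at most $Nd_p$.
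\end{CU}

We use the following known consequences of (U), with constants depending only on $N$. Quasihyperbolic geodesics have the two properties in (U), and
\begin{equation}\label{unif}
k(x,y)\le C\log\Bigl(1+\frac{|x-y|}{\min(d_x,d_y)}\Bigr)
\end{equation}
by \cite{GO}. Also, (G) holds by \cite[Theorem 3.6]{BHK}.

\begin{theorem}\label{thm3}
Assume \textup{(H)} and \textup{(U)}, and let $\sE\le\epsilon_0$. There are $C_*,C>1$ and $\mu>0$, depending only on $n,\nu,H,N$, with the following property. Let $x_*\in\partial\Omega$, $r>0$ and $y\in\Omega\setminus B_{C_*r}(x_*)$, and let $z\in\Omega_r(x_*)$ satisfy $d_z\ge r/(4N)$. Suppose that $Lu=0$ in $\Omega_{C_*r}(x_*)$ and that $u$ vanishes on $\partial\Omega\cap B_{C_*r}(x_*)$. Then
\[
w(x)=G(z,y)\,G(x,y)^{-1}u(x)
\]
satisfies
\begin{equation}\label{bhp}
\sup_{\Omega_r(x_*)}|w|+r^\mu[w]_{C^\mu(\Omega_r(x_*))}\le C\Bigl(r^{-n}\int_{\Omega_{C_*r}(x_*)}|u|^2\Bigr)^{1/2}.
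\end{equation}
\end{theorem}

A point $z$ as above exists by (U), and $w(z)=u(z)$.

\begin{remark}
The denominator has to be a matrix. In $\bR^n_+$, let $L=-\Delta+\epsilon x_n^{-2}\operatorname{diag}(1,-1)$ and $\lambda_\pm=\frac12+(\frac14\pm\epsilon)^{1/2}$. The solutions $(x_n^{\lambda_+},0)$ and $(0,x_n^{\lambda_-})$ vanish on the boundary at different rates. Applying \eqref{bhp} to the second one gives $|G(x,y)|\gtrsim x_n^{\lambda_-}$ as $x$ approaches the boundary along a normal, whereas $G_0(x,y)\simeq x_n$. So the exponential factor in the upper bound \eqref{twosided} cannot be removed, and its exponent is of the correct order.
\end{remark}

Our last theorem shows that (G) is the exact condition for Theorem \ref{thm1}.

\begin{theorem}\label{thm4}
Assume \textup{(H)}. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\Omega$ satisfies \textup{(G)}.
\item For every $\nu$ there is $\epsilon>0$ such that, for all $m$ and all $L$ with $\sE\le\epsilon$, the matrix $G(x,y)$ is invertible whenever $x\ne y$.
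\item There is $\epsilon>0$ such that the Green's function of $-\Delta+V$ has no zeros for any measurable $V:\Omega\to\bC$ with $d^2|V|\le\epsilon$.
\end{enumerate}
If \textup{(iii)} holds, then $\delta$ can be chosen to depend only on $n,H,\epsilon$.
\end{theorem}

\section{Applications of Main Results}\label{sec4}

\subsection{Sharp estimates in uniform domains}
In this subsection and the next, $\Omega$ is bounded and satisfies (H) and (U), and $\sE\le\epsilon_0$. Fix a point $x_0$ at which $d$ is largest, so that $d_{x_0}\ge C^{-1}\diam\Omega$. Put
\[
g(x)=d_x^{1-n/2}\Gamma(x,x_0),\qquad g_*(y)=d_y^{1-n/2}\Gamma(x_0,y).
\]
Away from $x_0$, these are constant multiples of $G(x,x_0)$ and $G(x_0,y)$.

\begin{corollary}\label{cor1}
Let $x\ne y$ and $r=\max(|x-y|,d_x,d_y)$. Let $z\in\Omega$ satisfy $|z-x|\le r$ and $d_z\ge r/(4N)$. Then
\[
G(x,y)=|x-y|^{2-n}\,g(x)g(z)^{-1}\,M\,g_*(z)^{-1}g_*(y),\qquad|M|+|M^{-1}|\le C(n,\nu,H,N).
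\]
In particular, for a single equation with complex coefficients,
\[
|G(x,y)|\simeq|x-y|^{2-n}\,\frac{|g(x)|\,|g_*(y)|}{|g(z)|\,|g_*(z)|}.
\]
\end{corollary}

\begin{proof}
Either $d_x\ge r/2$ or $|x-y|\ge r/2$, so such a point $z$ exists by (U). Each of $[x,y]$, $[x,x_0]$ and $[y,x_0]$ contains a point $p$ with $|p-z|\le Cr$ and $d_p\ge r/C$. Indeed, if the endpoints are at least $r/2$ apart, take a point at distance $r/4$ from the first endpoint. Otherwise take $x$ for the first geodesic, and $x_0$ for the other two. By \eqref{unif}, $k(p,z)\le C$. Three applications of \eqref{anc} now give
\[
\Gamma(x,y)=\Gamma(x,x_0)\Gamma(z,x_0)^{-1}\,M'\,\Gamma(x_0,z)^{-1}\Gamma(x_0,y),\qquad|M'|+|M'^{-1}|\le C.
\]
If $k(x,y)\ge1$, then $d_z\simeq r\simeq|x-y|$, and this is the assertion. If $k(x,y)<1$, then $k(x,z)+k(y,z)\le C$, and the assertion follows from \eqref{mharn} and \eqref{near}.
\end{proof}

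\subsection{The Martin kernel}
\begin{corollary}
For $x\in\Omega$ and $x_*\in\partial\Omega$, the limit
\[
K(x,x_*)=\lim_{y\to x_*}G(x,y)G(x_0,y)^{-1}
\]
exists and is invertible. It satisfies $LK(\cdot,x_*)=0$ and $K(x_0,x_*)=I$. For each $x$, we have $K(x,\cdot)\in C^\mu(\partial\Omega)$.
\end{corollary}

\begin{proof}
The transpose of the quotient is $\Gt(y,x_0)^{-1}\,\Gt(y,x)$, where $\Gt$ is the Green's matrix of $\Lt$. Theorem \ref{thm3} for $\Lt$ gives the limit and its H\"older continuity. By \eqref{mharn}, the quotient and its inverse stay bounded as $y\to x_*$, locally uniformly in $x$. So the limit is invertible, and it is a solution by Lemma \ref{interior} and \eqref{cacc}.
\end{proof}

\subsection{Zeros of Green's functions with complex coefficients}
Condition (G) cannot be dropped from Theorem \ref{thm1}, even if $V=0$ and the boundary is flat.

\begin{example}\label{slab}
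Let $\Omega=\{0<x_n<1\}$ and $L_\zeta=-\Delta-\zeta\,D_1(\sgn(x_2)D_1)$, so that $\sE=|\zeta|$. With $y=e_n/2$, put $F_t(\zeta)=G_\zeta(y+te_1,y)$. We claim that for every small $\epsilon>0$ and all large $t$, the function $F_t$ has a zero in $\{|\zeta|<\epsilon\}$.

First let $\zeta\ne0$ be real, and put $\kappa=\pi(1+|\zeta|)^{-1/2}$. The function $e^{-\kappa x_1}\sin\pi x_n$ is a supersolution, so $F_t(\zeta)\le Ce^{-\kappa t}$ for $t\ge1$. For a lower bound, take a smooth domain $\omega$ in the variables $(x_2,\dots,x_n)$ that is compactly contained in $\{\zeta x_2>0,\ 0<x_n<1\}$. Let $\varphi$ be its first Dirichlet eigenfunction, with eigenvalue $\lambda$, and put $\kappa'=(\lambda/(1+|\zeta|))^{1/2}$. Comparison with the solution $e^{-\kappa'x_1}\varphi$ in $(1,\infty)\times\omega$ and Harnack's inequality give $F_t(\zeta)\ge C^{-1}e^{-\kappa't}$. Since $\lambda$ can be arbitrarily close to $\pi^2$,
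\[
t^{-1}\log F_t(\zeta)\to-\pi(1+|\zeta|)^{-1/2}\qquad(t\to\infty).
\]
The same argument applies to $\zeta=0$.

By Lemma \ref{green} and \eqref{sup}, the functions $F_t$, $t\ge1$, are holomorphic and uniformly bounded in $\{|\zeta|<\epsilon\}$. If they had no zeros there along a sequence $t\to\infty$, a subsequence of $t^{-1}\log F_t$ would converge to a holomorphic function. This is impossible, because the limit above is not differentiable at $0$.
\end{example}

\section{Proofs of Main Theorems}\label{sec5}

In \S\S\ref{ss1}--\ref{ss3} we assume (H) and (G), and constants depend only on $n,\nu,H,\delta$. The number $\epsilon_0$ will be decreased finitely many times.

\subsection{Scalar solutions along a geodesic}\label{ss1}
Fix $x,y$ with $T=k(x,y)\ge1$, and a unit speed geodesic $\gamma:[0,T]\to\Omega$ from $y$ to $x$. Put
\[
\tau(p)=\tfrac12\bigl(k(p,y)+T-k(p,x)\bigr),\qquad\Omega^t=\{\tau>t\},\qquad\norm u_t=\norm u_{\Omega^t}.
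\]
The function $\tau$ is $1$-Lipschitz and $\tau(\gamma(t))=t$. Hence $Q_R(\gamma(t))\subset\Omega^{t-R}$, and $\Omega^{t+1}$ does not meet $Q_1(\gamma(t))$. By the triangle inequality, $\tau$ is nondecreasing along every geodesic that starts at $y$ or ends at $x$.

Let $h=G_0(\cdot,y)$. For $1\le t\le T$, put
\[
h_t=\hat h(\gamma(t)),\qquad[u]_t=\norm u_t/h_t .
\]
Harnack's inequality and Lemma \ref{green} give
\begin{equation}\label{hbasic}
h_t\le e^{C(1+|t-s|)}h_s,\qquad h_1\ge C^{-1}d_y^{1-n/2},\qquad[h]_1\le C .
\end{equation}
Put $\kappa=2\delta+1$.

\begin{lemma}\label{three}
There is $c_0>0$ such that the following holds with $\eta_R=\exp(-c_02^{R/\delta-4})$. If $R\ge\kappa$, $0\le t\le T$, and a real function $v\in Y$ solves $L_0v=0$ in $\Omega^{t-\kappa}$, then
\[
\norm{v^+}_{t+\kappa}\le C\norm{v^+}_{Q_R(\gamma(t))}+C\eta_R\norm{v^+}_{t-\kappa}.
\]
\end{lemma}

\begin{proof}
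Let $z=\gamma(t)$, and suppose that $\tau(p)<t-2\delta$ and $\tau(p')>t+2\delta$. By (G), $z$ is within $2\delta$ of $[y,p]\cup[p,p']\cup[p',x]$. The monotonicity of $\tau$ excludes the first and the last side, so $z$ is within $2\delta$ of $[p,p']$. By \cite[Proposition III.H.1.6]{BH}, every point of $[p,p']$ is within $\delta|\log_2l|+1$ of any curve of $k$-length $l$ from $p$ to $p'$. Therefore every such curve in $O=\Omega\setminus\overline{Q_{R-1}(z)}$ has length at least $\Lambda=2^{R/\delta-4}$.

For $p\in O$, let $\phi(p)$ be the minimum of $\Lambda$ and the infimum of the $k$-lengths of curves in $O$ from $\{\tau<t-2\delta\}$ to $p$. Then $\phi$ is locally $1$-Lipschitz in $O$. It equals $0$ where $\tau<t-2\delta$, and it equals $\Lambda$ where $\tau>t+2\delta$. Let $\chi$ be a $2$-Lipschitz cutoff with values in $[0,1]$, equal to $0$ on $Q_{R-1/2}(z)$ and to $1$ outside $Q_R(z)$. Define
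\[
\psi=\chi\,\min\bigl(1,(\tau-t+\kappa)^+\bigr)\,e^{c_0(\phi-\Lambda)} .
\]
This function vanishes outside $\Omega^{t-\kappa}$ and equals $1$ on $\Omega^{t+\kappa}\setminus Q_R(z)$. Moreover,
\[
d\,|D\psi|\le c_0\psi+2\cdot1_{Q_R(z)}+\eta_R1_{\Omega^{t-\kappa}} .
\]
Insert this in \eqref{cacc} for $v^+$. If $c_0$ is small, the first term is absorbed by the left side, and the lemma follows.
\end{proof}

\begin{lemma}\label{gap}
We have $[h]_t\le C$ for $1\le t\le T$. Moreover, let $1\le t\le s-1$ and $s\le T$, and let $v\in Y$, with values in $\bC^m$, solve $L_0v=0$ in $\Omega^t$. Put $c=v(\gamma(s))/h(\gamma(s))$. Then, for some $\mu_2>0$,
\[
|c|\le C[v]_t,\qquad[v-hc]_s\le Ce^{-\mu_2(s-t)}[v]_t .
\]
\end{lemma}

\begin{proof}
Until $R$ is fixed, the constants $C$ do not depend on $R$. For $R+2\le t\le T-\kappa$, Lemma \ref{three}, \eqref{harn} and \eqref{hbasic} give
\[
[h]_{t+\kappa}\le e^{CR}+C\eta_R[h]_{t-\kappa}.
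\]
Choose $R$ with $C\eta_R\le1/2$. By \eqref{hbasic}, $[h]_t$ is bounded for $t\le R+2+\kappa$. The first assertion follows by induction.

For the second assertion we may assume that $v$ is real and scalar, since $c$ is linear in $v$. Take a new $R\ge\kappa+3$. For $t+R+1\le\sigma\le T$, let $f_+$ and $f_-$ be the supremum and the infimum of $f=v/h$ on $Q_R(\gamma(\sigma))$, and put
\[
\omega=f_+-f_-,\qquad E=\norm{v-f_-h}_{\sigma-\kappa}/h_\sigma .
\]
Primes denote the same quantities at $\sigma'=\sigma+2R$, assuming that $\sigma'\le T$.

The functions $(v-f_+h)^+$ and $(f_-h-v)^+$ vanish on $Q_R(\gamma(\sigma))$. By Lemma \ref{three} and the first assertion, their norms on $\Omega^{\sigma+\kappa}$ are at most $C\eta_R(E+\omega)h_\sigma$. Since $Q_{R+2}(\gamma(\sigma'))\subset\Omega^{\sigma+\kappa}$, we obtain from \eqref{sup} and \eqref{harn} that
\[
f_--\rho\le f\le f_++\rho\quad\text{on }Q_{R+1}(\gamma(\sigma')),\qquad\text{where }\rho=e^{CR}\eta_R(E+\omega).
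\]
Thus $(f_++\rho)h-v$ and $v-(f_--\rho)h$ are nonnegative solutions in this ball, and their sum is $(\omega+2\rho)h$. Applying \eqref{harn} to the one that is larger at the center gives
\[
\omega'\le(1-e^{-CR})(\omega+2\rho).
\]

Next, $w=v-f_-'h$ satisfies $|w|\le(\omega+\rho)h$ on $Q_R(\gamma(\sigma))$. Hence
\[
\norm w_{Q_{R-1}(\gamma(\sigma))}\le e^{CR}(\omega+\rho)h_\sigma,\qquad\norm w_{\sigma-\kappa}\le\bigl(E+C(\omega+\rho)\bigr)h_\sigma .
\]
Apply Lemma \ref{three} with radius $R-1$ to $w$ and $-w$. Since $\sigma'-\kappa\ge\sigma+\kappa$, this yields $E'\le e^{CR}(\omega+\eta_{R-1}E)$. Altogether, with $\theta=e^{-C'R}$ for a suitable constant $C'$,
\[
\omega'\le(1-\theta)\omega+\theta^{-1}\eta_{R-1}(\omega+E),\qquad E'\le\theta^{-1}(\omega+\eta_{R-1}E).
\]
As $\eta_R$ decays faster than every exponential, we can fix $R$ with $\eta_{R-1}\le\theta^3/16$. Then $W=\omega+\theta^2E/4$ satisfies
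\[
W'\le(1-\theta/2)W,\qquad|f_-'-f_-|\le\omega+\rho\le CW .
\]

Let $\sigma_j=t+R+1+2Rj$. By \eqref{sup}, we have $W+|f_-|\le C[v]_t$ at $\sigma_0$. Consequently, at each $\sigma_j\le T$,
\[
E\le C(1-\theta/2)^j[v]_t,\qquad|f_-|\le C[v]_t .
\]
If $\sigma_j\le s<\sigma_{j+1}$, then \eqref{sup} gives $|c-f_-|\le CE$, where $f_-$ and $E$ are taken at $\sigma_j$. Hence $[v-hc]_s\le CE$, and both estimates follow. If $s<\sigma_0$, they follow directly from \eqref{sup}, \eqref{hbasic} and the first assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{ss2}
Let $\mathcal H_t$ be the space of all $u\in Y$ such that $Lu=0$ in $\Omega^t$. Fix $\ell\ge2$ so large that $Ce^{-\mu_2\ell}\le1/8$ in Lemma \ref{gap}.

\begin{lemma}\label{step}
There is a constant $K$ such that the following holds if $\sE\le\epsilon_0$. For $1\le t\le T-\ell$, there is a linear map $\Theta_t:\mathcal H_t\to\bC^m$ such that, for all $u\in\mathcal H_t$ and $c\in\bC^m$,
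\begin{align*}
|\Theta_tu-c|&\le K[u-hc]_t+K\sE|c|,\\
[u-h\,\Theta_tu]_{t+\ell}&\le\tfrac14[u-hc]_t+K\sE|c| .
\end{align*}
\end{lemma}

\begin{proof}
Let $w\in Y(\Omega^t)$ satisfy $\cB_0(w,\phi)=\cB_0(u,\phi)$ for all $\phi\in Y(\Omega^t)$. The right side equals $(\cB_0-\cB)(u,\phi)$. So, by \eqref{hbasic} and the bound $[h]_t\le C$,
\[
[w]_t+[w]_{t+\ell}\le C\sE[u]_t\le C\sE\bigl([u-hc]_t+|c|\bigr).
\]
The function $v=u-w$ solves $L_0v=0$ in $\Omega^t$. Put $\Theta_tu=v(\gamma(t+\ell))/h(\gamma(t+\ell))$. Lemma \ref{gap}, applied to $v-hc$, gives
\[
|\Theta_tu-c|\le C[v-hc]_t,\qquad[v-h\,\Theta_tu]_{t+\ell}\le\tfrac18[v-hc]_t .
\]
Adding the contribution of $w$ and taking $\epsilon_0$ small proves the lemma.
\end{proof}

Let $U=G(\cdot,y)$. By \eqref{far} and \eqref{hbasic}, we may enlarge $K$ so that $[U\xi-h\xi]_1\le K\sE|\xi|$. Put $t_j=1+j\ell$. Define $P_0=I$, and define $P_{j+1}\xi=\Theta_{t_j}(U\xi)$ as long as $t_{j+1}\le T$. We claim that
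\begin{equation}\label{cone}
[U\xi-hP_j\xi]_{t_j}\le2K\sE|P_j\xi|\qquad(\xi\in\bC^m).
\end{equation}
This holds for $j=0$. If it holds for $j$, then Lemma \ref{step} with $c=P_j\xi$ gives
\[
|P_{j+1}\xi-P_j\xi|\le K(2K+1)\sE|P_j\xi|,\qquad[U\xi-hP_{j+1}\xi]_{t_{j+1}}\le\tfrac32K\sE|P_j\xi| .
\]
When $K(2K+1)\sE\le1/4$, we have $|P_j\xi|\le\frac43|P_{j+1}\xi|$, and \eqref{cone} follows for $j+1$. The same argument shows that every $P_j$ is invertible and that $|P_{j+1}P_j^{-1}-I|\le C\sE$.

Put $P(t)=P_j$ for $t_j\le t<t_{j+1}$. For $s,t\in[1,T]$, we then have
\begin{align}
[U\xi-hP(t)\xi]_t&\le C\sE|P(t)\xi|,\label{PA}\\
|P(t)P(s)^{-1}|&\le e^{C\sE(1+|t-s|)},\label{PB}\\
\bigl|U(\gamma(t))\xi-h(\gamma(t))P(t)\xi\bigr|&\le C\sE\,h(\gamma(t))\,|P(t)\xi| .\label{PC}
\end{align}
Only \eqref{PC} needs an explanation. For $t<2$, it is contained in \eqref{near}. For $t\ge2$, choose $j$ with $t_j+1\le t<t_{j+1}+1$. Then $Q_1(\gamma(t))\subset\Omega^{t_j}$, and we apply Lemma \ref{interior}(b) to $U\xi$ and $hP_j\xi$. By \eqref{cone} and $[h]_{t_j}\le C$, this gives \eqref{PC} with $P_j$ in place of $P(t)$. Finally, $P(t)$ is either $P_j$ or $P_{j+1}$.

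Since $P(1)=I$, \eqref{PB} and \eqref{PC} at $t=T$ give \eqref{twosided} when $k(x,y)\ge1$. When $k(x,y)<1$, it follows from \eqref{near}. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{ss3}
Write $U_t=\hat U(\gamma(t))$. By \eqref{PA}--\eqref{PC} and Lemma \ref{gap},
\begin{equation}\label{carleson}
|U_t\xi|\simeq h_t|P(t)\xi|,\qquad\norm{U\xi}_t\le C|U_t\xi|,\qquad|U_t\xi|\le e^{C(1+|t-s|)}|U_s\xi| .
\end{equation}
The next lemma is the boundary Harnack principle along a geodesic.

\begin{lemma}\label{key}
Let $1\le s\le t\le T-1$ and $u\in\mathcal H_s$, and put $b=U(x)^{-1}u(x)$. Then, for some $\mu_3>0$,
\begin{align}
|U_sb|&\le C\norm u_s,\label{key1}\\
|U_sU_t^{-1}|\;\norm{u-Ub}_t&\le Ce^{-\mu_3(t-s)}\norm u_s .\label{key2}
\end{align}
\end{lemma}

\begin{proof}
Let $s_j=s+j\ell$, and let $J$ be the largest index with $s_J\le T-1$. Starting from $b_0=0$, define
\[
u_j=u-Ub_j,\qquad b_{j+1}=b_j+P(s_{j+1})^{-1}\Theta_{s_j}u_j\qquad(j<J).
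\]
Lemma \ref{step} with $c=0$ and \eqref{PA} give
\[
[u_{j+1}]_{s_{j+1}}\le\bigl(\tfrac14+CK\sE\bigr)[u_j]_{s_j}\le\tfrac13[u_j]_{s_j}.
\]
Therefore
\[
[u_j]_{s_j}\le3^{-j}[u]_s,\qquad|P(s_{j+1})(b_{j+1}-b_j)|\le K3^{-j}[u]_s .
\]
Also, $b-b_J=U(x)^{-1}u_J(x)$ and $Q_1(x)\subset\Omega^{s_J}$. So \eqref{sup} and \eqref{PC} give
\[
|P(T)(b-b_J)|\le C3^{-J}[u]_s .
\]
For small $\epsilon_0$, \eqref{PB} implies $|P(s_j)P(s_i)^{-1}|\le C(9/8)^{|i-j|}$. Summing the increments, we obtain
\[
|P(s_j)(b-b_j)|\le C3^{-j}[u]_s\qquad(0\le j\le J).
\]
For $j=0$, this is \eqref{key1}. By \eqref{carleson}, it also gives $[u-Ub]_{s_j}\le C3^{-j}[u]_s$. If $s_j\le t<s_{j+1}$, then $|U_sU_t^{-1}|\le C(9/8)^jh_s/h_t$. Multiplying these two bounds proves \eqref{key2}.
\end{proof}

We prove (a). By transposition and chaining, it suffices to bound the first term in \eqref{mharn} when $R=1$. If $k(x,y)\le3$, then $\Gamma(x,y)$, $\Gamma(x',y)$ and their inverses are bounded by \eqref{near}. Otherwise $Q_1(x')\subset\Omega^{T-2}$, and \eqref{sup} and \eqref{carleson} give
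\[
|\hat U(x')\xi|\le C\norm{U\xi}_{T-2}\le C|\hat U(x)\xi| .
\]

We turn to (b). By (a), we may assume that $z$ lies on the geodesic. If $z$ is within $\delta+2$ of an endpoint, then \eqref{anc} follows from (a) and $\Gamma(z,z)=I$. So let $z=\gamma(s)$ with $1\le s\le T-\delta-2$.

The function $u=G(\cdot,z)\xi$ belongs to $\mathcal H_{s+1}$, and $\norm u_{s+1}\le Cd_z^{1-n/2}|\xi|$ by Lemma \ref{green}. Hence \eqref{key1} and (a) give
\[
|M^{-1}|=|\Gamma(z,y)\Gamma(x,y)^{-1}\Gamma(x,z)|\le C .
\]

To bound $M$, we use the part of $\gamma$ from $z$ to $x$. The associated function is
\[
\tau'(p)=\tfrac12\bigl(k(p,z)+k(z,x)-k(p,x)\bigr).
\]
If $\tau'(p)>\delta+1$, then $z$ is not within $\delta$ of $[p,x]$. By (G), it is within $\delta$ of $[y,p]$. Thus $k(p,y)\ge s+k(p,z)-2\delta$, and so $\tau(p)\ge s+\tau'(p)-\delta>s+1$. This shows that $\{\tau'>\delta+1\}\subset\Omega^{s+1}$.

We may therefore apply \eqref{key1} on this geodesic, at the parameter $\delta+1$, to $u=U\xi$. With $z'=\gamma(s+\delta+1)$, it gives
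\[
|\Gamma(z',z)\Gamma(x,z)^{-1}\Gamma(x,y)\xi|\le Cd_y^{n/2-1}\norm{U\xi}_{s+1}\le C|\Gamma(z,y)\xi|,
\]
where the last step uses \eqref{carleson}. Since $|\Gamma(z',z)^{-1}|\le C$ by (a), we conclude that $|M|\le C$. \qed

\subsection{Proof of Theorem \ref{thm3}}
Constants now depend on $n,\nu,H,N$. Let $\mathcal N$ be the right side of \eqref{bhp} without the constant. Fix $x\in\Omega_r(x_*)$, and use the notation above for a geodesic $\gamma$ from $y$ to $x$. For $0<\rho\le|x-y|/2$, let $p_\rho$ be the last point of $\gamma$ at Euclidean distance $\rho$ from $x$. Since geodesics have the properties in (U),
\begin{equation}\label{cigar}
\rho/C\le d(p_\rho)\le\rho+d_x .
\end{equation}

We choose a large constant $\lambda$, and then $C_*$ much larger than $\lambda$. Write $p_{\lambda r}=\gamma(s_0)$ and put $s=s_0+\delta$. By \eqref{qh} and \eqref{cigar}, $T-s_0\ge\log(\lambda/C)$. We fix $\lambda$ so that $s\le T-1$.

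Let $p\in\Omega^s$. Then $\tau>s_0+\delta$ on $[p,x]$. So, by (G), the geodesic $[y,p]$ contains a point $p'$ within $\delta$ of $\gamma(s_0)$. We have $|p'-x_*|\le C\lambda r$, and
\[
\min(|p'-y|,|p'-p|)\le Cd_{p'}\le C\lambda r .
\]
If $C_*$ is large, the minimum cannot be $|p'-y|$. It follows that $\Omega^s\subset B_{C_*r/2}(x_*)$. After a cutoff we have $u\in\mathcal H_s$, and \eqref{cacc} gives $\norm u_s\le Cr^{n/2-1}\mathcal N$. Also, $k(z,\gamma(s))\le C$ by \eqref{unif}, so \eqref{mharn} gives
\[
|G(z,y)\xi|\le Cr^{1-n/2}|U_s\xi| .
\]
Now \eqref{key1} yields $|w(x)|\le C\mathcal N$.

Let $\tilde u=u-U\,U(x)^{-1}u(x)$, so that
\[
w(p)-w(x)=G(z,y)U(p)^{-1}\tilde u(p).
\]
Suppose that $k(p,\gamma(t))\le R$ and $s+R+1\le t\le T$. Then $Q_1(p)\subset\Omega^{t-R-1}$. We use \eqref{sup}, \eqref{mharn}, and \eqref{key2} at the parameter $t-R-1$, and obtain
\begin{equation}\label{oscw}
|w(p)-w(x)|\le C_Re^{-\mu_3(t-s)}\mathcal N .
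\end{equation}

Let $x'\in\Omega_r(x_*)$ and $\rho=|x-x'|$, and put $\mu=\min(\mu_1,\mu_3)$. In view of the bound for $|w|$, we may assume that $\rho/r$ is small.

Suppose first that $\rho<d_x/4$. Since $\tilde u(x)=0$, Lemma \ref{interior}(a) gives
\[
d_x^{n/2-1}|\tilde u(x')|\le C(\rho/d_x)^{\mu_1}\norm{\tilde u}_{T-1}.
\]
By \eqref{qh}, $e^{-(T-s)}\le Cd_x/r$. So \eqref{key2} and \eqref{mharn} give
\[
|w(x')-w(x)|\le C(\rho/d_x)^{\mu_1}(d_x/r)^{\mu_3}\mathcal N\le C(\rho/r)^\mu\mathcal N .
\]

Suppose next that $\rho\ge d_x/4$. Write $p_\rho=\gamma(t)$, and let $p'_\rho$ be the corresponding point on a geodesic from $y$ to $x'$. By \eqref{cigar} and \eqref{unif}, both points have boundary distance comparable to $\rho$, and $k(p_\rho,p'_\rho)\le C$. By \eqref{qh}, $t-s\ge\log(r/\rho)-C$, and the same holds on the second geodesic. Applying \eqref{oscw} with $p=p'_\rho$ on each of the two geodesics, we get
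\[
|w(p'_\rho)-w(x)|+|w(p'_\rho)-w(x')|\le C(\rho/r)^\mu\mathcal N .
\]
This proves \eqref{bhp}. \qed

\subsection{Proof of Theorem \ref{thm4}}
Theorem \ref{thm1} shows that (i) implies (ii), and (iii) is a special case of (ii). Assume (iii). Now $L_0=-\Delta$, and $G_V$ denotes the Green's function of $-\Delta+V$, which is symmetric. We decrease $\epsilon$ so that, by \eqref{near},
\begin{equation}\label{nearV}
|G_V(y,z)|\simeq|y-z|^{2-n}\qquad\text{whenever }d^2|V|\le\epsilon\text{ and }0<k(y,z)\le4 .
\end{equation}
Constants may depend on $n,H,\epsilon$.

Fix $x\in\Omega$ and put $h=G_0(\cdot,x)$. Let $\mathcal F$ be the set of bounded measurable functions with compact support in $\Omega\setminus\{x\}$. Let $W\in\mathcal F$, and suppose that $d^2|V|$ and $d^2|V+W|$ are at most $\epsilon$. Then
\begin{equation}\label{resolvent}
G_{V+W}(y,x)=G_V(y,x)-\int G_{V+W}(y,z)W(z)G_V(z,x)\,dz\qquad(y\ne x).
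\end{equation}
To see this, apply Lemma \ref{green}(b) to the difference of the averaged Green's functions used in its proof, and pass to the limit.

For $y\ne x$, define
\[
\Pi f(y)=\frac1{h(y)}\int G_0(y,z)f(z)h(z)\,\frac{dz}{d_z^2},
\]
and put $\Pi f(x)=0$. We write $\Pi(y,S)=\Pi1_S(y)$. This is a weighted occupation measure of Brownian motion started at $y$ and conditioned to reach $x$, but we use only the formula. Also put
\[
\osc(\phi,y)=\sup\{|\phi(y')-\phi(y)|:k(y,y')\le1\}.
\]

\smallskip\noindent\emph{Step 1: absence of zeros gives a Harnack inequality.}
Let $d^2|V|\le\epsilon/2$, $u=G_V(\cdot,x)$, $k(x,y)\ge1$ and $B=B_{d_y/2}(y)$. Choose $W$ supported in $\overline B$ such that $d^2|W|=\epsilon/2$ and $G_V(y,\cdot)Wu\ge0$ in $B$. The function $F(\zeta)=G_{V+\zeta W}(y,x)$ is holomorphic in the unit disc, and it has no zeros by (iii). Put
\[
J=\int_B|y-z|^{2-n}|u(z)|\,d_z^{-2}\,dz .
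\]
By \eqref{resolvent} and \eqref{nearV},
\[
F(0)=u(y),\qquad|F|\le|u(y)|+CJ,\qquad|F'(0)|\ge J/C .
\]
The function $\log\bigl((|u(y)|+CJ)/|F|\bigr)$ is nonnegative and harmonic. Its gradient at $0$ is therefore at most twice its value there. That is,
\[
\frac{J}{C|u(y)|}\le2\log\Bigl(1+\frac{CJ}{|u(y)|}\Bigr).
\]
This forces $J\le C|u(y)|$. By Lemma \ref{interior}(a), $|u|\le C|u(y)|$ on $B_{d_y/4}(y)$. Chaining along a geodesic gives
\begin{equation}\label{charn}
|G_V(y',x)|\le C|G_V(y,x)|\qquad\text{if }k(x,y)\ge3\text{ and }k(y,y')\le1 .
\end{equation}

\smallskip\noindent\emph{Step 2: a Lipschitz bound.}
We claim that
\begin{equation}\label{lip}
\osc(\Pi f,y)\le C_0\norm f_{L^\infty}\qquad(f\in\mathcal F,\ y\in\Omega).
\end{equation}
Let $|f|\le1$ and $k(y,y')\le1$, and suppose first that $k(x,y)\ge3$. With $W=\epsilon f/(2d^2)$, the function
\[
\Phi(\zeta)=G_{\zeta W}(y',x)/G_{\zeta W}(y,x)
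\]
is holomorphic in the unit disc. It is bounded by \eqref{charn}, and $\Phi(0)\ge1/C$. By \eqref{resolvent},
\[
\Phi'(0)/\Phi(0)=\tfrac\epsilon2\bigl(\Pi f(y)-\Pi f(y')\bigr).
\]
So Cauchy's estimate proves \eqref{lip} in this case.

For the remaining case, it suffices to show that $\Pi(y,\Omega)\le C$ when $0<k(x,y)\le4$. Let $O=B_{d_x/2}(x)\cup B_{d_y/2}(y)$. By Lemma \ref{green}(a) and the Cauchy--Schwarz inequality, the integral of $G_0(y,\cdot)hd^{-2}$ over $\Omega\setminus O$ is at most $Cd_x^{2-n}$. The integral over $O$ is at most
\[
Cd_x^{-2}\int_O|y-z|^{2-n}|z-x|^{2-n}\,dz\le C|x-y|^{2-n}.
\]
Both bounds are at most $Ch(y)$, by \eqref{qh} and \eqref{nearV}.

\smallskip\noindent\emph{Step 3: exponential loss of memory.}
We claim that there is a constant $R$ such that, if $f\in\mathcal F$ vanishes on $Q_R(y)$, then $\phi=\Pi f$ satisfies
\begin{equation}\label{contract}
\osc(\phi,y)\le\tfrac12\,\omega,\qquad\text{where }\omega=\sup_{p\in Q_R(y)}\osc(\phi,p).
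\end{equation}
Put $c=\phi(y)$ and $w=(\phi-c)h$. In $Q_R(y)$ we have $-\Delta w=-c\,\delta_x$ and $|\phi-c|\le\omega(1+k(\cdot,y))$. The interior estimates for harmonic functions then give
\begin{equation}\label{wbound}
|w|+d|Dw|\le C\omega\,(1+k(\cdot,y))\,h\qquad\text{in }Q_{R-1}(y)\setminus B_{d_x/4}(x).
\end{equation}

Using a Whitney partition of unity, we find a smooth function $\varrho$ with
\[
|\varrho-k(\cdot,y)|\le1,\qquad d|D\varrho|+d^2|D^2\varrho|\le C .
\]
We modify it in $B_{d_x/2}(x)$ so that it is constant on $B_{d_x/4}(x)$. The derivative bounds persist, and now $|\varrho-k(\cdot,y)|\le2$. Fix a smooth function $\vartheta$ that equals $1$ on $(-\infty,1/4]$ and $0$ on $[1/2,\infty)$, and put
\[
\chi=\vartheta\Bigl(\frac{\log(\varrho+3)}{\log R}\Bigr).
\]
For large $R$, the function $\chi$ equals $1$ on $Q_2(y)$ and has compact support in $Q_{R-1}(y)$. Moreover,
\[
d|D\chi|+d^2|\Delta\chi|\le\frac{C}{(1+k(\cdot,y))\log R}.
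\]
By \eqref{wbound}, the function
\[
\tilde f=-d^2h^{-1}(2D\chi\cdot Dw+w\Delta\chi)
\]
belongs to $\mathcal F$ and satisfies $|\tilde f|\le C\omega/\log R$.

The singularities at $x$ cancel in $\chi w+c\chi(x)h$. This function belongs to $Y$, and its negative Laplacian is $\tilde fh/d^2$. Dividing by $h$, we obtain
\[
\chi\,(\phi-c)+c\chi(x)=\Pi\tilde f .
\]
Thus $\phi-\Pi\tilde f$ is constant on $Q_2(y)$, and \eqref{lip} gives $\osc(\phi,y)\le CC_0\omega/\log R$. This proves \eqref{contract} for large $R$.

By induction, $\osc(\Pi f,y)\le2^{-j}C_0\norm f_{L^\infty}$ if $f\in\mathcal F$ vanishes on $Q_{jR}(y)$. Now let $x=y_0,y_1,\dots,y_l=y$ be any chain with $k(y_j,y_{j+1})\le1$, and let $S\subset\Omega$ be measurable. Sum the increments of $\Pi f$ along the chain, and take the supremum over $f\in\mathcal F$ with $0\le f\le1_S$. With $\lambda=R^{-1}\log2$, we get
\begin{equation}\label{chain}
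\Pi(y,S)\le C\sum_{j<l}e^{-\lambda k(y_j,S)} .
\end{equation}
The left side does not depend on the chain. We shall use this for two different chains.

\smallskip\noindent\emph{Step 4: triangles are thin.}
Consider a geodesic triangle with vertices $x,y,p$. Let $\gamma$ be its side from $x$ to $y$, of length $T$, and let $z=\gamma(s)$. We must bound the distance $r$ from $z$ to the other two sides, and we may assume that $3\le s\le T-3$. Put $S=\{|k(x,\cdot)-s|\le2\}$.

Let $\varrho$ be a smooth function with $|\varrho-k(x,\cdot)|\le1$ and the same derivative bounds as above. Put $\chi=\vartheta(\varrho-s)$. Then $\chi=1$ near $x$ and $\chi(y)=0$. The function $(\chi-1)h$ belongs to $Y$, and its negative Laplacian is $fh/d^2$, where $|f|\le C1_S$. Evaluating at $y$ gives $\Pi f(y)=-1$. Hence
\[
\Pi(y,S)\ge c_1
\]
for a constant $c_1>0$.

Apply \eqref{chain} with $y_j=\gamma(j)$ for $j<T$, and with the set $S\setminus Q_\rho(z)$. We have
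\[
k\bigl(y_j,S\setminus Q_\rho(z)\bigr)\ge\max\bigl(|j-s|-2,\ \rho-|j-s|\bigr)\ge\tfrac13\bigl(|j-s|+\rho-4\bigr).
\]
Therefore $\Pi(y,S\setminus Q_\rho(z))\le Ce^{-\lambda\rho/3}$. We fix a constant $\rho$ so large that
\[
\Pi(y,Q_\rho(z))\ge c_1/2 .
\]

Finally, apply \eqref{chain} to the set $Q_\rho(z)$ and to a chain that follows $[x,p]$ and then $[p,y]$, with unit steps except at the end of each side. On either side, let $y_{j_0}$ be the point of the chain nearest to $z$. Then $k(y_j,z)\ge\max(r,|j-j_0|/2)$ on that side. Consequently,
\[
c_1/2\le\Pi(y,Q_\rho(z))\le Ce^{\lambda\rho}e^{-\lambda r/2},
\]
and so $r\le C$. None of the constants depends on $x$. This proves (G). \qed

\section{Appendix}

The two lemmas below adapt arguments of \cite{HK}. We include the proofs because we need a potential, holomorphic dependence on the coefficients, and constants independent of $m$. Here the constants depend only on $n,\nu,H$, and we write $L_\zeta=L_0+\zeta(L-L_0)$.

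\begin{lemma}\label{interior}
There are $\epsilon_1,\mu_1>0$ such that the following hold if $\sE\le\epsilon_1$.
\begin{enumerate}[\upshape(a)]
\item If $r\le d_p/2$ and $Lu=0$ in $B_r(p)$, then
\[
\sup_{B_{r/2}(p)}|u|+r^{\mu_1}[u]_{C^{\mu_1}(B_{r/2}(p))}\le C\fint_{B_r(p)}|u| .
\]
\item If $Lu=0$ and $L_0v=0$ in $Q_1(p)$, then
\[
|\hat u(p)-\hat v(p)|\le C\norm{u-v}_{Q_1(p)}+C\sE\norm v_{Q_1(p)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), rescale so that $r=1$. Then $|V|\le\sE$ in the ball. For concentric balls $B_\rho$ inside it, let $u_\rho$ be the mean of $u$, and let $\Phi(\rho)^2=\rho^{2-n}\int_{B_\rho}|Du|^2$. Compare $u$ with the solution of $L_0v=0$ that has the same boundary values on $\partial B_\rho$. The De Giorgi--Nash theorem, with exponent $\mu_0\in(0,1)$, and Poincar\'e's inequality give, for $0<\theta<1$,
\begin{align*}
\Phi(\theta\rho)&\le(C\theta^{\mu_0}+C_\theta\sE)\Phi(\rho)+C_\theta\sE\rho^2|u_\rho|,\\
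|u_{\theta\rho}|&\le|u_\rho|+C_\theta\Phi(\rho).
\end{align*}
Choose $\theta$, then $\sigma>0$, and then $\epsilon_1$ small. The quantity $\Psi(\rho)=\Phi(\rho)+\sigma\rho|u_\rho|$ then satisfies $\Psi(\theta\rho)\le\theta^{\mu_1}\Psi(\rho)$, with $\mu_1=\mu_0/2$. Morrey's lemma and Caccioppoli's inequality give (a) with the $L^2$ mean on the right. The usual interpolation and covering argument \cite[pp.~80--82]{Gi} replaces it by the $L^1$ mean.

For (b), we may assume that $0<\sE<\epsilon_1$. Let $B=B_{d_p/2}(p)$. For $|\zeta|<\epsilon_1/\sE$, let $w_\zeta\in v+Y(B)$ solve $L_\zeta w_\zeta=0$ in $B$. Then $w_\zeta$ is holomorphic in $\zeta$, and $\norm{w_\zeta-v}_B\le C|\zeta|\sE\norm v_B$. By (a), $\hat w_\zeta(p)$ is holomorphic and bounded by $C\norm v_B$. Schwarz's lemma gives $|\hat w_1(p)-\hat v(p)|\le C\sE\norm v_B$. It remains to apply (a) to $u-w_1$.
\end{proof}

\begin{lemma}\label{green}
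If $\sE\le\epsilon_1$, then the Green's matrix exists and has the following properties.
\begin{enumerate}[\upshape(a)]
\item The function $G(\cdot,y)\xi$ solves $Lu=0$ in $\Omega\setminus\{y\}$, and it belongs to $Y$ after a cutoff near $y$. For $r\le d_y/2$,
\[
\norm{G(\cdot,y)\xi}_{\Omega\setminus\overline{B_r(y)}}\le Cr^{1-n/2}|\xi| .
\]
\item We have $G(x,y)=\Gt(y,x)^T$. If $u\in Y$ solves $Lu=f$, where $f$ is bounded with compact support in $\Omega$, then $\fint_{B_\rho(x)}u\to\int G(x,z)f(z)\,dz$ as $\rho\to0$, for every $x\in\Omega$.
\item If the coefficients depend affinely on a complex parameter, then $G(x,y)$ is holomorphic in that parameter wherever $\sE<\epsilon_1$.
\item If $0<k(x,y)\le4$, then
\begin{equation}\label{near}
G_0(x,y)\simeq|x-y|^{2-n},\qquad|G(x,y)-G_0(x,y)I|\le C\sE|x-y|^{2-n}.
\end{equation}
Moreover,
\begin{equation}\label{far}
\norm{G(\cdot,y)\xi-G_0(\cdot,y)\xi}_{\Omega\setminus\overline{B_{d_y/2}(y)}}\le C\sE d_y^{1-n/2}|\xi| .
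\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Define the averaged Green's matrix $G^\rho=G^\rho(\cdot,y)$ by
\[
G^\rho\xi\in Y,\qquad\cB(G^\rho\xi,\phi)=\xi\cdot\fint_{B_\rho(y)}\phi\quad(\phi\in Y).
\]
Let $2\rho\le r\le d_y/2$, and consider a functional
\[
\Lambda(\phi)=\int_{\Omega\setminus B_r(y)}F\cdot D\phi+d^{-1}f_1\cdot\phi+f_2\cdot\phi,
\]
where $F$ and $f_1$ have norm at most $1$ in $L^2$, and $f_2$ has norm at most $1$ in $L^{2n/(n+2)}$. Let $u\in Y$ satisfy $\cB(\phi,u)=\Lambda(\phi)$ for all $\phi\in Y$. Then $\norm u_\Omega\le C$, and $\Lt u=0$ in $B_r(y)$. By Lemma \ref{interior} and Sobolev's inequality,
\[
|u(y)|\le Cr^{1-n/2},\qquad\Bigl|\fint_{B_\rho(y)}u-u(y)\Bigr|\le C(\rho/r)^{\mu_1}r^{1-n/2}.
\]
Now $\Lambda(G^\rho\xi)=\xi\cdot\fint_{B_\rho(y)}u$. By duality, $G^\rho\xi$ is bounded by $Cr^{1-n/2}|\xi|$ and converges as $\rho\to0$, both in the energy norm and in $L^{2n/(n-2)}$ on $\Omega\setminus\overline{B_r(y)}$. The limit defines $G(\cdot,y)\xi$, and (a) follows. By Lemma \ref{interior}, the convergence is locally uniform off $y$. It is also uniform in the coefficients, which gives (c).

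The same lemma gives $|G^\rho(x,y)|\le C|x-y|^{2-n}$ if $k(x,y)\le4$ and $\rho\le|x-y|/C$. By coercivity and Sobolev's inequality, the $L^1$ norm of $G^\rho$ on $B_{C\rho}(y)$ is $O(\rho^2)$. Thus $G^\rho\to G(\cdot,y)$ in $L^1_{\rm loc}(\Omega)$. Evaluating $\cB(G^\rho(\cdot,y)\xi,\Gt^\rho(\cdot,x)\eta)$ in two ways and letting $\rho\to0$ gives the symmetry in (b). Testing $Lu=f$ with $\Gt^\rho(\cdot,x)\eta$ gives the representation formula.

For $|x-y|\le d_y/2$, the lower bound for $G_0$ follows from \cite[Theorem 1.1]{GW} in the ball $B_{d_y}(y)$ and the maximum principle. Harnack's inequality extends it to $k(x,y)\le4$. Finally, the upper bounds proved above hold for the Green's matrix of $L_\zeta$, uniformly for $|\zeta|<\epsilon_1/\sE$. This matrix is holomorphic in $\zeta$, both pointwise and in the energy norm off $y$, and it equals $G_0I$ at $\zeta=0$. Schwarz's lemma gives \eqref{near} and \eqref{far}.
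\end{proof}

\end{document}
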